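# The Constant Term in the Log-Volume of Optimal Codes Is NP-Hard to Approximate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the term following capacity, dispersion and the logarithmic correction in the expansion of the optimal code volume $M^*(n,\epsilon)$ cannot be computed efficiently to any bounded accuracy, unless P = NP. For every $\epsilon\in(0,1)$ we exhibit discrete memoryless channels with a parameter $q$ such that, for all large $n$,

$$\log M^*(n,\epsilon)=nC-\sqrt{nV}\,Q^{-1}(\epsilon)+\tfrac12\log q-r\log\log q+O(1),\qquad r\in\{1,2\}.$$

The remainder is bounded uniformly in the channel. The capacity, the dispersion and the law of the information density depend only on $q$, but deciding the value of $r$ is NP-hard. Hence the constant term is NP-hard to approximate within $\frac12\log\log N-O(1)$ nats, where $N$ is the total alphabet size. This threshold is optimal for the family considered, and the result holds under both average and maximum error probability. Unconditionally, two explicit channels with the same information spectrum have log-volumes that differ by arbitrarily many nats at all large blocklengths. All of these channels are singular.

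## 1 Introduction

Let $M^*(n,\epsilon)$ be the largest number of messages that $n$ uses of a discrete memoryless channel (DMC) can carry with error probability $\epsilon$. Work starting with Shannon [1] and Strassen [2], and resumed by Hayashi [3] and by Polyanskiy, Poor and Verdú [4], has led to expansions of the form

$$\log M^*(n,\epsilon)=nC-\sqrt{nV}\,Q^{-1}(\epsilon)+\theta\log n+O(1).\tag{1.1}$$

For nonsingular channels, $\theta=\frac12$ [5, 6]. A channel is *singular* if the nonzero entries in each column of its transition matrix are equal. Altuğ and Wagner [7] obtained $\theta=0$ for symmetric singular channels. Baghali Khanian *et al.* [8] recently proved this for all singular channels with a single positive dispersion.

Moulin [9] opened the study of the $O(1)$ term. For nonsingular channels satisfying regularity conditions, he gave two explicit constants that bracket it and are a few nats apart in his examples. Yavas, Kostina and Effros [10] carried such bounds into the moderate deviations regime. The natural goal of this program is a formula, computable from the transition matrix, that gives the $O(1)$ term of every DMC to within a bounded number of nats.

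We prove that no polynomial-time formula of this kind exists unless P = NP. To each system of sets of measure $1/q$ satisfying a balance condition we attach a channel. Write $d=\log q$, and let $G_n$ be the remainder in (1.1) with $\theta=0$. For all large $n$,

$$\frac d2-2\log d-O(1)\ \le\ G_n\ \le\ \frac d2-\log d+O(1).\tag{1.2}$$

The lower bound is attained by random coding. The upper bound is attained when $q$ of the sets form a partition. We show that it is NP-hard to distinguish channels at the top of this window from channels at the bottom. No efficient method can therefore improve on (1.2) by more than a constant.

The closest earlier result is due to Barman and Fawzi [11]. They encoded set systems as channels and deduced from Feige's theorem [12] that the optimal success probability for *one* channel use is NP-hard to approximate within a factor better than $1-1/e$. We use their encoding. One-shot hardness says little by itself about long blocks, since it leaves no trace on the first three terms of (1.1). Three further steps make it persist as $n\to\infty$ and produce an unbounded gap.

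1. A partition turns the channel into a $q$-ary erasure channel. There a random linear code is nearly maximum distance separable at every length.
2. If the sets overlap, conditioning on all received symbols but one forces collisions in every code of every length. This argument is in the spirit of Rosenfeld's bound for graph products [13].
3. Given the input, the information density moves in steps of $d$ nats. Colliding on a fraction $\rho$ of the critical step therefore costs $\rho d$ nats, which forces codes with collisions to be sparser by a factor of order $d$. Mixing two nearly equal erasure probabilities removes the dependence on $n$ that the steps would otherwise cause.

Our channels have positive dispersion and are singular, so they lie outside the assumptions of [9]. We do not determine the constant term of nonsingular channels.

Sec. 2 defines the channels and Sec. 3 states the results. Sec. 4 collects background. Achievability, the converse and hardness are proved in Secs. 5, 6 and 7. Sec. 8 concludes, and Appendix A proves a stronger inapproximability bound at $\epsilon=\frac12$.

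## 2 Preliminaries

### 2.1 Notation

Logarithms are natural. The normal density, distribution function and tail are $\phi$, $\Phi$ and $Q$, and $t=Q^{-1}(\epsilon)$. Throughout, $q$ is a prime power and $d=\log q$.

Constants implied by $O(\cdot)$ depend only on $\epsilon$. "Large $q$" means $q\ge q_0(\epsilon)$, and "large $n$" means $n\ge n_0(q,\epsilon)$. Algorithms receive a channel as a matrix of rational numbers, and $N$ is the sum of its input and output alphabet sizes.

We use the convex, 2-Lipschitz function

$$h(\lambda)=\begin{cases}\lambda^2,&0\le\lambda\le1,\\ 2\lambda-1,&\lambda\ge1.\end{cases}$$

### 2.2 Codes and Error Probabilities

Messages are equiprobable. The optimal volumes under maximum and average error probability satisfy $M^*_{\max}\le M^*_{\rm avg}$. In Theorems 3.1–3.3, lower bounds are proved for $M^*_{\max}$ and upper bounds for $M^*_{\rm avg}$, so $M^*$ may denote either. For upper bounds we may assume a deterministic encoder, because the average success probability is linear in the encoding distribution of each message.

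### 2.3 Set Systems and Their Channels

A *set system of order $q$* consists of a finite set $\mathcal U$, a strictly positive rational probability distribution $\mu$ on it, and a finite family $(S_x)_{x\in\mathcal X}$ of subsets with $\mu(S_x)=1/q$.

The channel $E_p$ has input alphabet $\mathcal X$. With probability $1-p$ it outputs an erasure $\mathsf e$. Otherwise it *delivers* a point drawn from $\mu$ conditioned on $S_x$:

$$E_p(u|x)=pq\,\mu(u)\,\mathbb 1\{u\in S_x\}.$$

Put

$$p_0=\tfrac12\left(1-\tfrac1q\right),\qquad p_1=\tfrac12\left(1+\tfrac1q\right),\qquad v=p_0p_1 .$$

The channel $W$ of the set system is the disjoint union of $E_{p_0}$ and $E_{p_1}$. Its input is $(j,x)$ with a *mode* $j\in\{0,1\}$. Its output is $j$ together with the output of $E_{p_j}$ on $x$. This channel is singular.

## 3 Main Result

### 3.1 Assumptions

We consider three properties of a set system.

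- **(B)** *Balance.* Some distribution $P$ on $\mathcal X$ satisfies $\sum_xP(x)\mathbb 1\{u\in S_x\}=1/q$ for every $u$.
- **(P)** *Partition.* Some $q$ of the sets partition $\mathcal U$.
- **(O$_{c,s}$)** *Overlap.* Any $k\ge0$ of the sets, with repetitions allowed, have a union of measure at most $\lambda-c\,(h(\lambda)-s)$, where $\lambda=k/q$.

Property (P) implies (B), and (B) can be tested by linear programming. Since the union has measure at most $\lambda$, property (O$_{c,s}$) is preserved when $c>0$ is decreased or $s$ is increased.

Assume (B), and set

$$C=\log(q^{p_0}+q^{p_1}),\qquad \pi(j)=q^{p_j}e^{-C},\qquad V=vd^2 .$$

The input distribution $\pi\times P$ induces the output distribution $Q^*(j,\mathsf e)=\pi(j)(1-p_j)$, $Q^*(j,u)=\pi(j)p_j\mu(u)$. For every input $(j,x)$, the information density is

$$\log\frac{W(Y|j,x)}{Q^*(Y)}=C+d\,\big(\mathbb 1\{\text{a point is delivered}\}-p_j\big).\tag{3.1}$$

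It has mean $C$ and variance $V$. Hence $C$ is the capacity and $V$ is the dispersion at every $\epsilon$. The law of (3.1) depends only on $q$ and $j$. Define

$$M_0=\exp\{nC-\sqrt{nV}\,t\},\qquad G_n=\log M^*(n,\epsilon)-\log M_0 .$$

### 3.2 Main Result

Fix $\epsilon\in(0,1)$. In the next two theorems, $q$ and $n$ are large and (B) holds.

**Theorem 3.1 (Achievability).** *We have $G_n\ge\frac d2-2\log d-O(1)$. Under* (P), *$G_n\ge\frac d2-\log d-O(1)$.*

**Theorem 3.2 (Converse).** *We have $G_n\le\frac d2-\log d+O(1)$. Under* (O$_{1/8,\,d^{-2}}$), *$G_n\le\frac d2-2\log d+O(1)$.*

**Theorem 3.3 (Hardness).** *Given the channel $W$ of a balanced set system of order $q$, it is NP-hard to distinguish between the following cases:*

1. *$G_n=\frac d2-\log d+O(1)$ for all large $n$;*
2. *$G_n=\frac d2-2\log d+O(1)$ for all large $n$.*

*This remains true when $N$ is bounded by a fixed power of $q$. Consequently there is a constant $B_\epsilon$ such that, unless P = NP, no polynomial-time algorithm can take $W$ and return a number within*

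$$\tfrac12\log\log N-B_\epsilon$$

*of a limit point of $(G_n)$.*

Theorem 3.3 rules out bounded-error approximation of the upper limit, the lower limit and every other limit point. Its threshold is optimal for this family: by Theorems 3.1 and 3.2, the number $\frac d2-\frac32\log d$ is within $\frac12\log\log q+O(1)$ of $G_n$ for all large $n$.

At $\epsilon=\frac12$ a much larger gap is hard to resolve, and no passage to the limit is needed.

**Theorem 3.4.** *Let $q\ge5$ and assume* (B). *For the channel $E_{1/2}$, whose capacity is $d/2$, put $G'_n=\log M^*_{\rm avg}(n,\frac12)-nd/2$. For every odd $n$,*

$$-\log4\ \le\ G_n'\ \le\ \frac d2+\log\frac q{q-1}.$$

*For every $\delta>0$ it is NP-hard to distinguish channels with $G_n'\ge\frac d2-1$ for all odd $n$ from channels with $G_n'\le\delta d$ for all odd $n$. This remains true when $N$ is bounded by a power of $q$ depending only on $\delta$.*

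### 3.3 Two Explicit Channels

**Singletons.** Let $\mathcal X=\mathcal U$ have $q$ elements, let $\mu$ be uniform, and put $S_x=\{x\}$. Then $E_p$ is the $q$-ary erasure channel, and (P) holds.

**Pairs.** Let $\mathcal X$ have $2q$ elements, and let $\mu$ be uniform on the two-element subsets of $\mathcal X$. Let $S_x$ consist of the pairs containing $x$. The uniform $P$ shows (B).

Take $\lambda q$ sets, of which $k'=\lambda'q\le 2q$ are distinct. Their union falls short of $\lambda$ by

$$\lambda-\lambda'+\frac{k'(k'-1)}{2q(2q-1)}\ \ge\ \lambda-\lambda'+\frac14\Big(h(\lambda')-\frac2q\Big)\ \ge\ \frac14\Big(h(\lambda)-\frac2q\Big).$$

Thus (O$_{1/4,\,2/q}$) holds. For large $q$ it implies (O$_{1/8,\,d^{-2}}$), and Theorems 3.1 and 3.2 give the following.

**Corollary 3.5.** *For every $\epsilon$, large $q$ and large $n$, the optimal log-volume of the singleton channel $W$ exceeds that of the pair channel $W$ by $\log\log q+O(1)$.*

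The two channels have the same information density law. They also have the same random coding error probability under $\pi\times P$. Indeed, given the modes and $k$ delivered symbols, an independent codeword with those modes is consistent with the output with probability $q^{-k}$. Therefore no expression built from these quantities is accurate to a bounded number of nats on all DMCs. This conclusion uses no complexity assumption.

## 4 Background: Refined Asymptotics and Hardness of Approximation

### 4.1 The Number of Delivered Symbols

We use the following uniform Edgeworth bound [14, 15]. Let $K$ be a sum of independent Bernoulli variables with mean $m$, variance $\sigma^2\ge100$ and third central moment $m_3$. There is an absolute constant $c_0$ such that, for every integer $k$ and $x=(k+\frac12-m)/\sigma$,

$$\Big|\Pr\{K\le k\}-\Phi(x)-\frac{m_3}{6\sigma^3}(1-x^2)\phi(x)\Big|\le\frac{c_0}{\sigma^2}.\tag{4.1}$$

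Fix a mode sequence $\mathbf j\in\{0,1\}^n$ with $w$ ones, and let $K$ be the number of delivered symbols. Its mean is $np_0+w/q$, and its variance is $\sigma^2=nv$ for every $\mathbf j$. Define

$$\kappa(\mathbf j)=np_0+\frac wq-t\sigma,\qquad \gamma=\frac{\phi(t)}\sigma,\qquad a=\frac1{\phi(t)} .$$

From the definitions,

$$q^{\kappa(\mathbf j)}=\pi^n(\mathbf j)\,M_0 .\tag{4.2}$$

**Lemma 4.1.** *For large $q$ and $n$, the following hold for every $\mathbf j$ and every integer $l$. Write $z=l-\frac12-\kappa(\mathbf j)$.*

(i) *If $|z|\le3$, then $\big|\Pr\{K\ge l\}-(1-\epsilon)+\gamma z\big|\le\gamma/d$.*

(ii) *$\Pr\{K=l\}\le a\gamma$.*

(iii) *Modulo 1, $\kappa(\mathbf j)$ takes $q$ equally spaced values. Under $\pi^n$, each has probability between $1/(2q)$ and $2/q$.*

*Proof.* Since $|1-2p_j|=1/q$, we have $|m_3|\le\sigma^2/q$. By (4.1),

$$\big|\Pr\{K\ge l\}-Q(-t+z/\sigma)\big|\le\frac1{6q\sigma}+\frac{c_0}{\sigma^2}.$$

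For $|z|\le3$ we have $Q(-t+z/\sigma)=1-\epsilon-\gamma z+O(\sigma^{-2})$. Taking $q$ large enough that $a/(6q)\le1/(2d)$, and then $n$ large, gives (i).

Subtracting the estimates at $l$ and $l+1$ bounds $\Pr\{K=l\}$ by $(\phi(0)+1/(3q))/\sigma+2c_0/\sigma^2\le1/\sigma$. This is (ii).

Under $\pi^n$, the count $w$ is binomial with a parameter in $(0,1)$. Its residue modulo $q$ tends to the uniform law, which gives (iii). ∎

### 4.2 Two Hardness Results

A *label cover* instance is a bipartite multigraph with a finite label set at each vertex. Each edge $f$ carries a map $\psi_f$ from the labels of its left end to the labels of its right end. The *value* is the largest fraction of edges that one labeling can satisfy, where $f$ is satisfied if $\psi_f$ sends the left label to the right label.

**Fact 4.2** (Dinur and Steurer [16]). *For every constant $c>0$, it is NP-hard to decide whether a label cover instance of size $m$, with at most $m$ labels per vertex, has value 1 or value at most $(\log m)^{-c}$.*

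The second result is used only for Theorem 3.4. It follows from Zuckerman's disperser amplification of Håstad's verifier [17, 18].

**Fact 4.3.** *For every $\delta>0$, every language in NP has a nonadaptive polynomial-time verifier that, on inputs of length $m$, uses $R=O(\log m)$ random bits and reads $O(R)$ bits of a proof. For an input in the language, some proof is accepted on every random string. For any other input, each proof is accepted on at most $2^{\delta R}$ random strings.*

## 5 Achievability

We prove Theorem 3.1. The receiver sees the mode sequence. We may therefore build a separate subcode for each $\mathbf j$ and take the union of the subcodes.

Call $\mathbf j$ *good* if some integer $l=l(\mathbf j)$ satisfies

$$-3/d\ \le\ z=l-\tfrac12-\kappa(\mathbf j)\ \le\ -2/d .$$

By Lemma 4.1(iii), good sequences have total $\pi^n$-probability at least $(q/d-1)/(2q)\ge1/(4d)$. Hence, by (4.2),

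$$\sum_{\mathbf j\ \rm good}q^{l(\mathbf j)}\ \ge\ \frac{e^{-3}}{4d}\,\sqrt q\,M_0 .\tag{5.1}$$

For good $\mathbf j$, Lemma 4.1(i) gives $\Pr\{K<l\}\le\epsilon-\gamma/d$.

The decoder outputs a message only if it is the unique one consistent with the received points. Call the output *ambiguous* if a wrong message is also consistent. It suffices to ensure, for every message in the subcode, that

$$\Pr\{K\ge l\text{ and the output is ambiguous}\}\le\gamma/d .\tag{5.2}$$

**Random codes.** Draw $M'=\lfloor q^l/(4ad)\rfloor$ codewords independently from $P^n$. By (B), a wrong codeword is consistent with $k$ delivered points with probability $q^{-k}$. By Lemma 4.1(ii), the left side of (5.2) has mean at most

$$\sum_{k\ge l}a\gamma M'q^{-k}\le2a\gamma M'q^{-l}\le\frac\gamma{2d}.$$

Fix a code whose average over messages meets this bound. By Markov's inequality, at least half of its messages satisfy (5.2). Keep only those messages; deleting the others cannot increase ambiguity.

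For large $n$ the subcode has at least $q^l/(16ad)$ messages. Summing with (5.1) proves the first claim.

**Linear codes.** Under (P), identify the $q$ sets of the partition with $\mathbb F_q$ and use only those inputs. A delivered point then determines the input symbol.

Encode $\mathbb F_q^l$ with a uniformly random $l\times n$ generator matrix. For every message, the output is ambiguous exactly when the delivered columns have rank less than $l$. A union bound over the $(q^l-1)/(q-1)$ hyperplanes gives

$$\Pr\{k\text{ given columns have rank}<l\}\le\frac{q^{l-k}}{q-1}.\tag{5.3}$$

Thus for some generator matrix the left side of (5.2) is at most $a\gamma q/(q-1)^2$. This is at most $\gamma/d$ for large $q$. The subcode has $q^l$ messages, and (5.1) proves the second claim. ∎

## 6 Converse

### 6.1 A Single-Letter Bound for Long Codes

**Lemma 6.1.** *Consider $M$ equiprobable codewords in $\mathcal X^n$. Condition on the set $T$ of delivered positions, with $|T|=k$, and put $\lambda=Mq^{-k}$. The conditional average error probability $\rho$ of any decoder satisfies*

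$$\rho\ge1-1/\lambda .$$

*If* (O$_{c,s}$) *holds and $k\ge1$, then also*

$$\lambda\rho\ge c\,(h(\lambda)-s).$$

*Proof.* Let $B_m=\prod_{i\in T}S_{x_i(m)}$, where $\mathbf x(m)$ is the $m$-th codeword. Given message $m$, the output has density $q^k\mathbb 1_{B_m}$ with respect to $\mu^k$. Hence

$$1-\rho\le\frac1\lambda\,\mu^k\Big(\bigcup_mB_m\Big).$$

This gives the first bound.

For the second, fix $i\in T$ and draw the other $k-1$ coordinates from $\mu^{k-1}$. Let $L$ be the number of messages consistent with them. Then $\mathbb EL=Mq^{-(k-1)}=\lambda q$.

The section of $\bigcup_mB_m$ along coordinate $i$ is a union of $L$ sets of the system. By (O$_{c,s}$) and the convexity of $h$,

$$\mu^k\Big(\bigcup_mB_m\Big)\le\mathbb E\big[L/q-c\,(h(L/q)-s)\big]\le\lambda-c\,(h(\lambda)-s).\qquad∎$$

### 6.2 Proof of Theorem 3.2

Put $r=1$ in general, and $r=2$ under (O$_{1/8,\,d^{-2}}$). Take a code with $M$ messages and average error probability at most $\epsilon$. We show that $M=O(\sqrt q\,M_0/d^{\,r})$.

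Split the code by mode sequence. Let subcode $\mathbf j$ have $M_{\mathbf j}$ messages and average success probability $\beta_{\mathbf j}$. Define

$$F_{\mathbf j}=\frac{M_{\mathbf j}}{\pi^n(\mathbf j)\sqrt q\,M_0}\left[\frac{\beta_{\mathbf j}-(1-\epsilon)}\gamma+\frac1d\right],$$

with $F_{\mathbf j}=0$ for an empty subcode. Since $\sum_{\mathbf j}M_{\mathbf j}\beta_{\mathbf j}\ge(1-\epsilon)M$,

$$\frac M{d\sqrt q\,M_0}\le\sum_{\mathbf j}\pi^n(\mathbf j)F_{\mathbf j}.\tag{6.1}$$

Fix a nonempty subcode. Write $M_{\mathbf j}=\lambda q^l$ with $l$ an integer and $q^{-1/2}<\lambda\le q^{1/2}$. Put $z=l-\frac12-\kappa(\mathbf j)$ and $y=-dz$. By (4.2), the factor before the bracket in $F_{\mathbf j}$ equals $\lambda q^z=\lambda e^{-y}$.

Let $\rho\in[0,1]$ be the subcode's error probability given $K=l$, with $\rho=0$ if that event is impossible. By Lemmas 6.1 and 4.1(ii), the event $K<l$ contributes at most

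$$\sum_{k<l}a\gamma\,\frac{q^k}{M_{\mathbf j}}\le\frac{a\gamma\sqrt q}{q-1}\le\frac\gamma d$$

to the success probability. Thus

$$\beta_{\mathbf j}\le\Pr\{K\ge l\}-\rho\Pr\{K=l\}+\gamma/d .\tag{6.2}$$

**Case I: $z>2$.** Compare $l$ with the integer whose $z$-value lies in $(1,2]$. Lemma 4.1(i) shows that the bracket is at most $-1+3/d$. Hence $F_{\mathbf j}\le0$.

**Case II: $z<-2$.** Compare $l$ with the integer whose $z$-value lies in $[-2,-1)$, and use Lemma 4.1(ii) for the intermediate integers. The bracket is at most $a|z|+5$. Therefore

$$F_{\mathbf j}\le q^{z+1/2}(a|z|+5)=O(q^{-3/2}).$$

**Case III: $|z|\le2$.** Here $l\ge1$ for large $n$. Lemma 4.1(i), applied at $l$ and $l+1$, gives $\Pr\{K=l\}\ge\gamma(1-2/d)$. Substituting in (6.2) yields

$$F_{\mathbf j}\le\frac{\lambda e^{-y}}d\,(y+5-d\rho),\qquad |y|\le2d .\tag{6.3}$$

Suppose first that $\lambda\ge2$, and use $\rho\ge1-1/\lambda$.

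- If $2\le\lambda\le d$, the right side of (6.3) can be positive only for $y>d/2-5$.
- If $d<\lambda\le\sqrt q$, it can be positive only for $y>d-6$.

In both ranges, $F_{\mathbf j}\le O(d/\sqrt q)$.

Now suppose that $\lambda<2$, and define

$$g(y)=\big(4(y+5)^2+1\big)e^{-y}\,\mathbb 1\{y>-5\}.$$

If $y\le-5$, then $F_{\mathbf j}\le0$. Otherwise $2(y+5)\le4(y+5)^2+1$, so (6.3) gives $F_{\mathbf j}\le g(y)/d$.

Under the overlap assumption, Lemma 6.1 and $h(\lambda)\ge\lambda^2/2$ on $[0,2]$ give

$$\lambda(y+5-d\rho)\le\lambda(y+5)-\frac{d\lambda^2}{16}+\frac1{8d}\le\frac{4(y+5)^2+1}d .$$

In that case $F_{\mathbf j}\le g(y)/d^2$.

**Summation.** In all cases,

$$F_{\mathbf j}\le d^{-r}\sum_{l\in\mathbb Z}g\big(d(\kappa(\mathbf j)+\tfrac12-l)\big)+O(d/\sqrt q).$$

By Lemma 4.1(iii), the $\pi^n$-average of the sum over $l$ is at most $2/q$ times the sum of $g$ over a grid of spacing $d/q$. A unit interval contains at most $2q/d$ grid points, and $\sum_{k\in\mathbb Z}\sup_{[k,k+1]}g<\infty$. The average is therefore $O(1/d)$.

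Now (6.1) gives

$$\frac M{\sqrt q\,M_0}\le O(d^{-r})+O(d^2/\sqrt q)=O(d^{-r}).\qquad∎$$

## 7 Hardness

### 7.1 From Agreement Tests to Set Systems

The construction below is a two-part version of the partition systems of Lund and Yannakakis [19] and Feige [12].

An *agreement test* consists of $q$ variables, each with a nonempty finite label set, and a rational distribution on tuples $(u,u',\psi,\psi')$. Here $u$ and $u'$ are variables, and $\psi$ and $\psi'$ map their labels into a common space $\mathbb F_2^b$. We require that each of $u$ and $u'$ is uniformly distributed. If $u=u'$, we require that $\psi$ and $\psi'$ are the same constant map.

A *partial labeling* of density $\lambda'$ assigns one label to each of $\lambda'q$ variables. It *violates* a tuple if both variables are labeled and their images under $\psi$ and $\psi'$ differ.

**Lemma 7.1.** *In time polynomial in the size of the test and in $2^b$, one can construct a set system of order $q$ with the following properties.*

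(i) *If some complete labeling violates no tuple, then* (P) *holds.*

(ii) *Let $0<\nu\le1$. If every partial labeling, of density $\lambda'$, violates a tuple with probability at least $\nu(\lambda'^2-s)$, then* (O$_{\nu/8,\,s}$) *holds.*

*Proof.* Give each variable a private point of mass $1/(2q)$. Give each tuple of probability $\omega>0$ a block of total mass $\omega/2$, spread uniformly over the affine functions $\xi:\mathbb F_2^b\to\mathbb F_2$.

For a variable $u$ and a label $\ell$, the set $S_{u,\ell}$ contains:

- the private point of $u$;
- the points with $\xi(\psi(\ell))=0$ in each block whose first variable is $u$;
- the points with $\xi(\psi'(\ell))=1$ in each block whose second variable is $u$.

Its measure is $\frac1{2q}+\frac14\cdot\frac2q=\frac1q$.

Within a block, the two halves selected by the labels are complementary if the images agree. Otherwise they meet in a quarter of the block, because an affine function takes independent uniform values at two distinct points. This proves (i).

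For (ii), take $\lambda q$ sets. Select one of them for each of the $\lambda'q$ variables represented, obtaining a partial labeling with violation probability $\Delta$. No point lies in more than two selected sets, so their union has measure $\lambda'-\Delta/8$.

Each remaining set adds at most $1/(2q)$, because its private point is already covered. The full union thus falls short of $\lambda$ by at least

$$\frac{\lambda-\lambda'}2+\frac\nu8(\lambda'^2-s)\ \ge\ \frac\nu8\,(h(\lambda)-s).$$

The last step uses $\lambda'\le1$ and the Lipschitz bound on $h$. ∎

### 7.2 Proof of Theorem 3.3

Take an instance from Fact 4.2 with edge multiset $\mathcal E$, size $m$ and soundness $s_0=(\log m)^{-3}$. Instances of bounded size can be solved directly, so assume $m$ is large.

Choose a power of two $q$ between $2m/s_0$ and $8m/s_0$, and put $T=\lfloor q/|\mathcal E|\rfloor\ge1/s_0$. A left vertex of degree $D$ receives $TD$ variables, called its *copies*, each with the label set of that vertex. The remaining variables have one label each and form a fraction $\eta\le s_0/2$ of the $q$ variables.

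With probability $\eta$, the test compares a uniformly random remaining variable with itself. Otherwise it proceeds as follows.

1. Choose a uniform edge $f$, and let $o$ be its right end.
2. Choose a uniform edge $f'$ at $o$, independently of $f$ given $o$.
3. Choose independent uniform copies $u$ and $u'$ of the left ends of $f$ and $f'$.
4. Use the maps $\psi_f$ and $\psi_{f'}$, with right labels written as bit strings. If $u=u'$, use constant maps instead.

Both variables are uniformly distributed, and we may take $2^b\le2m$. If the instance has value 1, a satisfying labeling violates no tuple, so (P) holds.

Suppose the value is at most $s_0$. Fix a partial labeling of density $\lambda'$, and let $\lambda_1$ be its density among the copies.

For a right vertex $o$, choose a uniform edge $f$ at $o$ and a uniform copy $u$ of its left end. Let $P_o(\ell)$ be the probability that $u$ is labeled and that $\psi_f$ maps its label to $\ell$. Averaging over $o$ in proportion to its degree gives

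$$\mathbb E_o\sum_\ell P_o(\ell)=\lambda_1,\qquad \mathbb E_o\max_\ell P_o(\ell)\le s_0 .$$

To see the inequality, give each right vertex a maximizing label. Give each left vertex the label of a random copy, or an arbitrary label if that copy is unlabeled. The expected fraction of satisfied edges is at least the left side.

In steps 1–4, the event $u=u'$ has probability at most $1/T\le s_0$. The conditional violation probability is therefore at least

$$\mathbb E_o\Big[\Big(\sum_\ell P_o(\ell)\Big)^2-\sum_\ell P_o(\ell)^2\Big]-s_0\ \ge\ \lambda_1^2-2s_0 .$$

Since $(1-\eta)\lambda_1\ge\lambda'-\eta$, the overall violation probability is at least

$$\max\{\lambda'-\eta,0\}^2-2s_0\ \ge\ \lambda'^2-3s_0 .$$

As $d=(1+o(1))\log m$, we have $3s_0\le d^{-2}$ for large $m$. Lemma 7.1 then gives (O$_{1/8,\,d^{-2}}$).

Finally, test (B) by linear programming. If it fails, then (P) fails, so the label cover instance does not have value 1. In that event, output the pair system of order $q$ instead.

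The result is always a balanced system. Its channel has polynomial description length, and $N$ is at most a fixed power of $q$. Theorems 3.1 and 3.2 place the channel in case 1 if the value is 1, and in case 2 if the value is at most $s_0$.

The two cases are separated by $\log d-O(1)=\log\log N-O(1)$. An approximation with error below half of this separation would distinguish them. ∎

## 8 Conclusion

For the channels constructed here, the terms of (1.1) preceding the constant are explicit. The constant term nevertheless records whether the output supports of some inputs form a partition, and it does so at every large blocklength. Unless P = NP, no efficient formula for general DMCs can be accurate to a bounded number of nats. A formula based on the information spectrum cannot be accurate in this sense regardless of its complexity.

The good codes in our construction rely on singularity and on an information density that moves in large steps once the input is fixed. Our method gives no hardness result for nonsingular channels, and this paper leaves their exact constant term open.

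## Appendix A: Proof of Theorem 3.4

Let $n=2l-1$, and let $K$ be binomial with parameters $n$ and $\frac12$. Then $\Pr\{K\ge l\}=\frac12$. The largest point probability is

$$b_*=\Pr\{K=l\}=\Pr\{K=l-1\}.$$

A code of size $\lambda q^l$ corresponds to the remainder $\frac d2+\log\lambda$.

**Converse.** Let $\rho$ be the error probability given $K=l$. By Lemma 6.1, the success probability is at most

$$\frac12-b_*\rho+\frac{b_*}{\lambda(q-1)} .$$

A code with error probability at most $\frac12$ therefore has $\lambda\rho\le1/(q-1)$. Applying Lemma 6.1 again gives $\lambda\le q/(q-1)$, which is the stated upper bound. Under (O$_{c,s}$) it also gives

$$h(\lambda)\le s+\frac1{c(q-1)}.\tag{A.1}$$

**Random codes.** Draw $M=\lfloor q^{l-1/2}/2\rfloor\ge q^{l-1/2}/4$ codewords from $P^n$. Decode to a uniformly chosen consistent message.

Given $K=k$, the number $L$ of consistent wrong messages has mean at most $Mq^{-k}$. For $k\ge l$, use $1/(1+L)\ge1-L/2$. For $k=l-1$, use Jensen's inequality. The mean success probability is at least

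$$\frac12-\frac{b_*}{2\sqrt q}+\frac{b_*}{1+\sqrt q/2}\ \ge\ \frac12 .$$

Hence $G_n'\ge-\log4$.

**Linear codes.** Assume (P), and use a random generator matrix as in Sec. 5. Retain the messages in $\mathbb F_q^l$ whose first coordinate lies in a fixed set of size $q-3$. Again decode to a uniformly chosen consistent message.

By (5.3), the mean error probability contributed by $K\ge l$ is at most $b_*q/(q-1)^2$.

If $K=l-1$, the delivered columns and the first unit vector form a basis with probability

$$\prod_{i=1}^{l-1}(1-q^{-i})\ge\frac{q-2}{q-1}.$$

On that event exactly $q-3$ retained messages are consistent. The mean success probability is thus at least

$$\frac12+b_*\left[\frac{q-2}{(q-1)(q-3)}-\frac q{(q-1)^2}\right]>\frac12 .$$

So $G_n'\ge\frac d2+\log(1-3/q)\ge\frac d2-1$.

**Reduction.** We follow the construction of Feige *et al.* [20]. We may assume $\delta<1$. Take the verifier of Fact 4.3 for an NP-complete language, and put $q=2^R$ and $\alpha=q^\delta$.

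The variables are the random strings, and the labels of a variable are its accepting answers. The test chooses two variables independently and uniformly and compares their answers on the proof positions that both read.

If $q$ is bounded, the instance can be decided directly. If some label set is empty, the input is not in the language. Otherwise apply Lemma 7.1. The resulting alphabet sizes are polynomial in $q$.

For an input in the language, a correct proof supplies a labeling with no violation. Then (P) holds and $G_n'\ge\frac d2-1$.

For any other input, a family of pairwise agreeing answers extends to a single proof, so it has at most $\alpha$ members. By Turán's theorem, a partial labeling of $k=\lambda'q$ variables has at least $k^2/\alpha-k$ disagreeing ordered pairs. Its violation probability is at least $\alpha^{-1}(\lambda'^2-\alpha/q)$.

Lemma 7.1 gives (O$_{1/(8\alpha),\,\alpha/q}$), and (A.1) gives $h(\lambda)\le11\alpha/q$. When $q$ is large in terms of $\delta$, this is less than 1, so

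$$G_n'\le\frac d2+\frac12\log\frac{11\alpha}q=\frac{\delta d}2+\frac12\log11\le\delta d .$$

An unbalanced system arises only from an input outside the language. We replace it by the pair system of order $q$, for which (A.1) gives $G_n'=O(1)$. ∎
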